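\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hold}{\operatorname{H\ddot{o}ld}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title[The sharp constant for space-filling surfaces]{Space-filling surfaces: the sharp H\"older constant in high dimensions}
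\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26B35, 28A80; Secondary 28A78, 51F30, 60C05}
\keywords{space-filling surface, H\"older constant, Arnold's problem, Moser flow, Frostman measure}

\begin{document}

\begin{abstract}
Let $H(m,n)$ be the least $\ell_\infty$ H\"older constant of an $(m/n)$-H\"older map from $[0,1]^m$ onto $[0,1]^n$. Badger and Palmer proved that $2^{m/(m+1)}\leq H(m,m+1)\leq 2^{m+2}(2^m-1)$ and asked whether $H(m,m+1)$ is bounded. We prove that $H(m,n)\leq 100$ for all $m<n$ and that $H(m,m+1)\to 2$. The method also shows that, for $0<s<n$, a compact doubling metric space admits an $(s/n)$-H\"older map onto $[0,1]^n$ if and only if its $s$-dimensional Hausdorff measure is positive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How hard must one pull on an $m$-dimensional sheet to make it fill a cube of dimension $m+1$? A factor of about 2 is unavoidable. The target has $2^{m+1}$ corners and the sheet is made of $2^m$ cubes of half size, so one of the small cubes has to reach two corners. This count sees only the coarsest scale. A map that fills the target must fold at every scale, and it is reasonable to fear that the cost of the folds grows with the dimension. We will see that it does not. In high dimensions the corners are, asymptotically, the only obstruction.

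To make this precise, give every $\RR^k$ the $\ell_\infty$ norm, and write $\Hold_\alpha(f)$ for the least $H$ such that $\norm{f(x)-f(y)}\leq H\norm{x-y}^\alpha$ for all $x$ and $y$. Let $1\leq m<n$. By a comparison of volumes, an $\alpha$-H\"older map from $[0,1]^m$ onto $[0,1]^n$ has $\alpha\leq m/n$. We study the best constant at the critical exponent,
\[
H(m,n):=\inf\bigl\{\Hold_{m/n}(f): f \text{ maps }[0,1]^m\text{ onto }[0,1]^n\bigr\}.
\]

Arnold \cite[Problem 1988--5]{Arn} asked whether $H(2,3)$ is finite. Stong \cite{Stong} solved the analogous problem for lattices, and Semmes \cite[Chapter 9]{Semmes} suggested how to pass from lattices to Euclidean spaces. Shchepin \cite{Shc10} reached every exponent below $m/n$. In 2026, Badger and Palmer \cite{BP} and Shchepin \cite{Shc26} independently proved that $H(m,n)$ is always finite. Both proofs compose a product of planar fractal curves with a linear map of Stong whose norm is $2^m-1$. The best estimates that we know are those of \cite[Theorem 1.1 and Lemma 4.3]{BP}:
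\begin{equation}\label{eq:BP}
2^{m/(m+1)}\leq H(m,m+1)\leq 2^{m+2}(2^m-1)\qquad(m\geq 2).
\end{equation}
Question 4.4 of \cite{BP} asks whether the upper bound can be replaced by a universal constant. We show that it can, for all pairs of dimensions, and that the lower bound in \eqref{eq:BP} is asymptotically exact.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $1\leq m<n$,
\begin{equation}\label{eq:main}
2^{m/n}\leq H(m,n)\leq\min\Bigl\{100,\ 2+C\sqrt{\tfrac{n-m}{m}}\,\log n\Bigr\}.
\end{equation}
In particular, $H(m,m+1)=2+O(m^{-1/2}\log m)$, and $\lim_{m\to\infty}H(m,m+1)=2$.
\end{theorem}

The constant 100 improves \eqref{eq:BP} for every $m\geq3$. The construction behind the constant 2 uses no arithmetic, and it applies to domains far from cubes. Recall that a metric space is \emph{doubling} if every ball can be covered by a bounded number of balls of half the radius.

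\begin{theorem}\label{thm:metric}
Let $X$ be a compact doubling metric space, let $n$ be a positive integer, and let $0<s<n$. There is an $(s/n)$-H\"older map from $X$ onto $[0,1]^n$ if and only if $\mathcal H^s(X)>0$. Moreover, if $\mu$ is a Borel probability measure on $X$ and $\mu(U)\leq K(\diam U)^s$ for some constant $K$ and all Borel sets $U$, then the map can be chosen to push $\mu$ forward to Lebesgue measure.
\end{theorem}

Section~\ref{sec:X} proves the bound 100. Section~\ref{sec:perturb} develops a perturbation principle, which Section~\ref{sec:sharp} uses to obtain the second upper bound in \eqref{eq:main}. Theorem~\ref{thm:metric}, the lower bound, and the remaining questions are in Section~\ref{sec:further}.

The bound 100 comes from a refinement of the constructions in \cite{Stong,BP,Shc26}. We stagger the scales of the X-shaped fractals used there, which removes the large weights from Stong's map. The constant 2 needs a different idea. We pack almost $2^m$ separated unit sheets into a cube of side slightly more than 2, and crease each sheet finely in each coordinate. At every scale we then add a small random displacement, which distributes the sheets almost uniformly, and we remove the remaining error with a flow close to the identity. The flow is Moser's \cite{Moser}. Raising slopes by fine creases is a standard device of convex integration, and alternating random steps with corrections is familiar from the semi-random method in combinatorics \cite{AS}.

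For general domains, the closest result to Theorem~\ref{thm:metric} is due to Keleti, M\'ath\'e, and Zindulka \cite{KMZ}, building on Mendel and Naor \cite{MN}. Applied to a snowflake, their theorem gives an $(s/n)$-H\"older map onto $[0,1]^n$ from any compact metric space of Hausdorff dimension strictly greater than $s$. Theorem~\ref{thm:metric} settles the endpoint for doubling spaces. It fails without doubling (Proposition~\ref{prop:example}). It also fails for $s=n=1$, by an example of Vitushkin, Ivanov, and Melnikov; see \cite{KMZ}. For sets of positive measure in $\RR^n$, the existence of a Lipschitz map onto an $n$-cube is Laczkovich's problem, recently solved by G\'asp\'ar \cite{Gas}. Measure-preserving versions of Stong's maps between Euclidean spaces are discussed in \cite[Chapter 9]{Semmes}.

Below, $C$ denotes an absolute constant that may change from line to line. By McShane's theorem, applied to each coordinate, a H\"older map from a subset of $\RR^m$ to $\RR^n$ extends to $\RR^m$ with the same constant. Coordinatewise truncation onto a cube is 1-Lipschitz. Thus, to bound $H(m,n)$, it is enough to construct a map on a \emph{subset} of $[0,1]^m$ whose image \emph{contains} $[0,1]^n$.

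\section{Staggered X-fractals and a universal constant}\label{sec:X}

In Sections~\ref{sec:X} and~\ref{sec:sharp}, we fix $1\leq m<n$ and put
\[
d:=n-m,\qquad \alpha:=m/n,\qquad p:=\lfloor m/d\rfloor .
\]

\begin{prop}\label{prop:100}
$H(m,n)\leq 100$.
\end{prop}

Let $0\leq j<m$ index the coordinates of the domain, and let $0\leq i<d$ index the last $d$ coordinates of the target. We first decide which $j$ is responsible for the $s$-th binary digit of coordinate $i$. For $s\geq1$, exactly one integer in $[im,(i+1)m)$ is congruent to $sd$ modulo $m$. Let $j(s,i)$ be the index $j$ for which that integer lies in $[jd,(j+1)d)$. Put
\[
S_{ij}:=\{s\geq 1:j(s,i)=j\},\qquad I_j:=\{i:S_{ij}\neq\emptyset\}.
\]
By periodicity, $S_{ij}$ is infinite when $i\in I_j$. In that case we cut the positive integers into consecutive intervals whose last elements are the members of $S_{ij}$, and call these intervals the \emph{$(i,j)$-blocks}. For $l\geq0$, let $e_j(l)$ be the number of $(i,j)$-blocks that begin at or before $l$, summed over $i\in I_j$.

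\begin{lemma}\label{lem:schedule}
Each $i$ belongs to at most $p+2$ of the sets $I_j$, and $e_j(l)\leq ld/m+2$ for all $j$ and $l$.
\end{lemma}

\begin{proof}
If $i\in I_j$, then $[im,(i+1)m)$ meets $[jd,(j+1)d)$. For fixed $i$, this happens for at most $1+\lceil m/d\rceil\leq p+2$ values of $j$. For fixed $j$, it shows that $\#I_j$ exceeds the number of multiples of $m$ in $[jd,(j+1)d)$ by at most one.

The number of $i$ with $j(s,i)=j$ is the number of integers in $[jd,(j+1)d)$ congruent to $sd$. This is the number of multiples of $m$ in $[(j-s)d,(j-s+1)d)$. For $l\geq 1$ we have
\[
e_j(l)=\#I_j+\#\{(s,i):s\leq l-1,\ j(s,i)=j\}.
\]
Hence $e_j(l)-1$ is at most the number of multiples of $m$ in $[(j-l+1)d,(j+1)d)$, which is at most $ld/m+1$. Finally, $e_j(0)=0$.
\end{proof}

Let $E_j\subset\RR\times\RR^{I_j}$ be the set of all points
\begin{equation}\label{eq:Ej}
\sum_{l\geq1}2^{-l}v_l,\qquad v_l=\sigma_l\bigl(1,(\eta_{i,l})_{i\in I_j}\bigr),
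\end{equation}
where $\sigma_l,\eta_{i,l}\in\{\pm1\}$ and $l\mapsto\eta_{i,l}$ is constant on each $(i,j)$-block. When $d=1$, this is a version of the X-fractal of \cite[Section 2]{BP} with its digits shifted by $j$ places.

\begin{lemma}\label{lem:curve}
There is a map $\gamma_j\colon[0,1]\to[-1,1]\times[-1,1]^{I_j}$ whose image contains $E_j$ and such that $\Hold_\alpha(\gamma_j)\leq 8\cdot8^\alpha$.
\end{lemma}

\begin{proof}
Let $G_l$ be the group of sign changes of those coordinates $i\in I_j$ for which an $(i,j)$-block begins at $l$. With $v_0:=(1,\dots,1)$, every sequence in \eqref{eq:Ej} satisfies $v_l\in\pm G_lv_{l-1}$.

We define closed polygonal paths whose level-$l$ segments run from $c-2^{-l}v$ to $c+2^{-l}v$ for various centers $c$ and sign vectors $v$. Such a segment is a diagonal of a cube of side $2^{1-l}$. The level-0 path goes from $-v_0$ to $v_0$ and back. To obtain the level-$l$ path, replace each level-$(l-1)$ segment, with center $c$ and direction $v$, as follows. Go from its initial point to $c$. For each $g\in G_l$ other than the identity, go to $c+2^{1-l}gv$ and return to $c$. Then go to the terminal point. This produces $2\#G_l$ segments of level $l$, whose cubes lie in the cube of the old segment. By Lemma~\ref{lem:schedule}, the number of level-$l$ segments is
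\[
N_l=2^{1+l+e_j(l)}\leq 8\cdot 2^{l/\alpha}.
\]
Parameterize the paths on $[0,1]$ at constant speed. They converge uniformly to a map $\gamma_j$ that sends each of $N_l$ equal subintervals into the cube of the corresponding level-$l$ segment.

If a segment with center $c$ and direction $v$ occurs with both orientations, then its replacements include the segments with centers $c\pm2^{-l}gv$ parallel to $gv$, for all $g\in G_l$ and again with both orientations. By induction, every partial sum of \eqref{eq:Ej} is the center of a segment. The image of $\gamma_j$ is compact, so it contains $E_j$.

Let $r=\abs{t-t'}>0$. If $r\leq1/8$, choose $l\geq0$ maximal with $r\leq 2^{-l/\alpha}/8$. Then $t$ and $t'$ lie in equal or adjacent level-$l$ intervals, so $\norm{\gamma_j(t)-\gamma_j(t')}\leq 4\cdot2^{-l}\leq 8(8r)^\alpha$. If $r>1/8$, the same bound holds because the image has diameter at most 2.
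\end{proof}

The next lemma is the parity mechanism of \cite{Stong}. Reading the sum modulo 2 and then folding the circle follows \cite{Shc26}.

\begin{lemma}\label{lem:parity}
Suppose that $D_s$ is an odd multiple of $2^{-s}$ for each $s\geq1$, and that $\sum_s\abs{D_s}<\infty$. Then the sums $\sum_s\pm D_s$ represent every element of $\RR/2\ZZ$.
\end{lemma}

\begin{proof}
If two choices of the first $S$ signs differ for the last time at $s$, then their partial sums differ by an odd multiple of $2^{1-s}$, which is not in $2\ZZ$. So the $2^S$ partial sums are distinct modulo 2. They are odd multiples of $2^{-S}$, and there are exactly $2^S$ of those modulo 2. Hence the compact set of infinite sums is dense in $\RR/2\ZZ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:100}]
Let $A:=([0,\frac13]\cup[\frac23,1])^m$. Write each coordinate of $u\in A$ as $u_j=(2\xi_j+t_j)/3$ with $\xi_j\in\{0,1\}$ and $t_j\in[0,1]$, and write $\gamma_j(t_j)=(x_j,(a_{ij})_{i\in I_j})$. Define $f(u)\in[0,1]^n$ to have the coordinates $(1+x_j)/2$ for $0\leq j<m$ and
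\[
2^{-p}\Bigl(\sum_{k=0}^{p-1}2^k\xi_{ip+k}+\dist\Bigl(\sum_{j:\,i\in I_j}a_{ij},\,2\ZZ\Bigr)\Bigr)\qquad\text{for }0\leq i<d.
\]
This makes sense because $dp\leq m$.

To see that $f$ is onto, prescribe the $x_j\in[-1,1]$ and expand $x_j=\sum_l\sigma_{j,l}2^{-l}$ with signs $\sigma_{j,l}$. Fix $i$. For each $s\geq1$ there is exactly one $j$ for which an $(i,j)$-block ends at $s$. The sum $D_s$ of $\sigma_{j,l}2^{-l}$ over that block is an odd multiple of $2^{-s}$. By Lemma~\ref{lem:curve}, we can choose the $t_j$ so that $\sum_ja_{ij}=\sum_s\pm D_s$ with any signs we like, independently for each $i$. By Lemma~\ref{lem:parity}, the distance term takes any prescribed value in $[0,1]$. The bits $\xi_{ip+k}$ supply any integer from $0$ to $2^p-1$.

If $u$ and $u'$ have different bits, then $\norm{f(u)-f(u')}\leq1\leq3\norm{u-u'}^\alpha$. Among points with the same bits, the first $m$ coordinates of $f$ have H\"older constant at most $4\cdot24^\alpha\leq96$. Since $\alpha<(p+1)/(p+2)$, Lemma~\ref{lem:schedule} bounds the constant of each remaining coordinate by
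\[
8(p+2)\,2^{-p}\,24^{(p+1)/(p+2)} .
\]
For $p=0,1,2,3$ this is less than $79$, $100$, $87$, and $64$, respectively. For $p\geq4$ it is at most $72$.
\end{proof}

\section{Random perturbations and Moser's flow}\label{sec:perturb}

\subsection{The perturbation principle}

Let $\TT:=\RR^n/\ZZ^n$, with Haar probability measure $\lambda$. We identify functions and measures on $\TT$ with their periodic lifts. For a map $f$ into $\RR^n$, the push-forward $f_*\mu$ is taken in $\TT$ throughout this section and the next. Two probability measures on $\TT$ are \emph{$\tau$-close} if they are the laws of $y$ and $y+w$ for some random $y\in\TT$ and $w\in\RR^n$ with $\norm w\leq\tau$. This is the $L^\infty$ transport distance, and it satisfies the triangle inequality.

We write $\abs{x-y}$ for distance in a compact metric space $X$. Call $X$ \emph{$D$-colorable} if, for every $r>0$, there are finite families $\mathcal U_1,\dots,\mathcal U_D$ with two properties. Each family consists of pairwise disjoint Borel sets of diameter at most $r$, and every open ball of radius $r/D$ lies in a member of some family. This is a quantitative form of finite Nagata dimension.

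The cube $[0,1]^m$ is $(2m+2)$-colorable. Indeed, take the $m+1$ grids of mesh $r$ that are shifted by multiples of $\frac r{m+1}(1,\dots,1)$. Each coordinate of a point is at distance less than $r/(2m+2)$ from the walls of at most one grid, which leaves one grid unaffected. A compact doubling space is $D$-colorable for some $D$. To see this, take the open balls of radius $r/2$ about a maximal $(r/4)$-separated set. Each meets boundedly many others, so they can be colored greedily.

\begin{prop}\label{prop:perturb}
There is an absolute constant $P_0$ with the following property. Let $\mu$ be a Borel probability measure on a $D$-colorable compact metric space $X$, and let $P\geq\max\{P_0,n,D\}$. Let $1/\omega_0$ be a positive integer, let $L_k>0$ satisfy $L_{k+1}\geq(1+1/P)L_k$, and put
\[
\omega_k:=2^{-k}\omega_0,\qquad r_k:=P^{19}\omega_k/L_k\qquad(k\geq0).
\]
Call the half-open grid cubes of side $\omega_k$ in $\TT$ the \emph{$k$-cells}. Suppose that maps $b_k\colon X\to\RR^n$ satisfy the following for all $k\geq0$.
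\begin{enumerate}
\item[(i)] $\Lip b_k\leq L_k$ and $\norm{b_{k+1}-b_k}\leq\omega_{k+1}$ on $X$.
\item[(ii)] $(b_0)_*\mu$ is $\omega_0$-close to $\lambda$.
\item[(iii)] If $U\subset X$ is Borel, $\diam U\leq r_k$, $R$ is a $(k+1)$-cell, and $F\colon X\to\RR^n$ satisfies $\Lip(F-b_k)\leq 2L_k/P$, then $F_*(\mu|_U)(R)\leq P^{-32}\lambda(R)$.
\end{enumerate}
Then there is $f\colon X\to\RR^n$ such that $f_*\mu=\lambda$, $\norm{f-b_0}\leq P^{15}\omega_0$ on $X$, and
\begin{equation}\label{eq:modulus}
\norm{f(x)-f(y)}\leq(1+1/P)L_k\abs{x-y}+P^{15}\omega_k\quad\text{for all }x,y\in X\text{ and }k\geq0.
\end{equation}
\end{prop}

Condition (iii) says that no single small piece of $X$ can supply a noticeable share of the mass of a cell. The exponents are not optimized. What matters for Theorem~\ref{thm:main} is that all losses are polynomial in the dimension.

\subsection{Correcting a density}

\begin{lemma}\label{lem:moser}
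Let $\tau>0$ and $0<\eps\leq 1/(2n^2)$. Let $\rho$ be a $C^1$ probability density on $\TT$ such that $\rho\lambda$ is $\tau$-close to $\lambda$, $\abs{\rho-1}\leq\eps^2$, and $\Lip\rho\leq\eps^2/\tau$. Then there is a periodic map $\psi\colon\RR^n\to\RR^n$ with $\norm\psi\leq C\tau$ and $\Lip\psi\leq Cn^2\eps$ such that $\id+\psi$ pushes $\rho\lambda$ forward to $\lambda$.
\end{lemma}

\begin{proof}
Put $T:=\tau/\eps\geq n\tau$. Choose a smooth probability density on $\RR$ that is supported in $[-T,T]$, is at most $(1+1/n)/(2T)$, and has derivative at most $Cn/T^2$ in absolute value. Its $n$-fold tensor power $\phi$ satisfies
\[
\phi\leq e(2T)^{-n},\qquad \textstyle\sum_i\abs{\partial_i\phi}\leq Cn^2T^{-1}(2T)^{-n}.
\]
Let $\Phi$ be the periodization of $\phi$. Choose random $x$ and $w$ such that $x$ has law $\lambda$, $x+w$ has law $\rho\lambda$, and $\norm w\leq\tau$. Define periodic $C^1$ vector fields
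\begin{align*}
V_1(y)&:=\int_0^1\!\!\int_{\RR^n}z\,\bigl(\rho(y-tz)-1\bigr)\phi(z)\,dz\,dt,\\
V_2(y)&:=\EE\int_0^1w\,\Phi(y-x-tw)\,dt.
\end{align*}
The fundamental theorem of calculus in $t$ gives $\Div V_1=\rho-\rho*\phi$ and $\Div V_2=1-\rho*\phi$.

We have $\norm{V_1}\leq T\eps^2\leq\tau$ and $\Lip V_1\leq T\eps^2/\tau=\eps$. The terms in the periodization that contribute to $V_2(y)$ correspond to lifts of $x$ within $T+\tau$ of $y$. The expected number of these is $(2T+2\tau)^n\leq e(2T)^n$. Hence $\norm{V_2}\leq C\tau$ and $\Lip V_2\leq Cn^2\tau/T=Cn^2\eps$.

Now put $\rho_t:=(1-t)\rho+t\geq\frac12$ and $v_t:=(V_1-V_2)/\rho_t$ for $0\leq t\leq1$. Then $\norm{v_t}\leq C\tau$, $\Lip v_t\leq Cn^2\eps$, and $\partial_t\rho_t+\Div(\rho_tv_t)=0$. If $\Psi_t$ is the flow of $v_t$, the last identity says that $(\rho_t\circ\Psi_t)\det D\Psi_t$ does not depend on $t$. So $\Psi_1$ pushes $\rho\lambda$ to $\lambda$. The map $\psi:=\Psi_1-\id$ satisfies $\norm\psi\leq C\tau$, and Gr\"onwall's inequality gives $\Lip\psi\leq\exp(Cn^2\eps)-1\leq Cn^2\eps$.
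\end{proof}

\subsection{The iteration}

We use two standard probabilistic facts; see \cite{AS}. The first is the Chernoff--Bernstein bound. If $S$ is a finite sum of independent random variables with values in $[0,\beta]$ and $\EE S\leq1$, then
\begin{equation}\label{eq:chernoff}
\PP(\abs{S-\EE S}>t)\leq2\exp(-t^2/(3\beta))\qquad\text{for }0<t\leq1.
\end{equation}
The second is the Lov\'asz local lemma. Consider finitely many events, each determined by a subset of a collection of independent random variables. Suppose that each has probability at most $\pi$ and shares variables with at most $\Delta$ of the events, itself included. If $e\pi\Delta\leq1$, then with positive probability none of them occurs.

\begin{proof}[Proof of Proposition~\ref{prop:perturb}]
Put $\eta:=P^{-14}$ and $\delta_k:=\omega_k/\eta$. We construct maps $f_k\colon X\to\RR^n$ such that
\begin{enumerate}
\item[(a)] $\Lip(f_k-b_k)\leq L_k/P$;
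\item[(b)] $(f_k)_*\mu$ is $26\delta_k$-close to $\lambda$;
\item[(c)] $(f_k)_*\mu$ is $2\omega_k$-close to a probability measure with density in $[1-\eta,1+\eta]$.
\end{enumerate}
By (ii), we can take $f_0:=b_0$. Suppose that $f_k$ is given. Write $\nu:=(f_k)_*\mu$, and drop the index $k$ from $\omega_k$, $\delta_k$, $r_k$, and $L_k$. Inequalities are asserted for $P_0$ large enough.

\emph{Step 1: the correction.} Let $\chi$ be the uniform probability density on $[-\delta,\delta]^n$. By (c), the function $\nu*\chi$ lies between $(1-\eta)(1-2\eta)^n$ and $(1+\eta)(1+2\eta)^n$. Hence $\abs{\nu*\chi-1}\leq6n\eta$. Put $\kappa:=\chi*\chi*\chi$ and $\rho:=\nu*\kappa$. The function $\chi*\chi$ is Lipschitz, and each of its partial derivatives has $L^1$ norm at most $1/\delta$. Therefore $\rho$ is $C^1$, and
\[
\abs{\rho-1}\leq6n\eta,\qquad\Lip\rho\leq6n^2\eta/\delta.
\]
By (b), the measure $\rho\lambda$ is $29\delta$-close to $\lambda$. Lemma~\ref{lem:moser}, with $\tau=29\delta$ and $\eps=14P^{-6}$, gives a map $\Psi=\id+\psi$ such that
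\begin{equation}\label{eq:Psi}
\Psi_*(\rho\lambda)=\lambda,\qquad\norm\psi\leq C\delta,\qquad\Lip\psi\leq P^{-3}.
\end{equation}

\emph{Step 2: the random displacement.} Take the families $\mathcal U_1,\dots,\mathcal U_D$ at scale $r$, regarding members of different families as distinct. For each member $U$, put
\[
\phi_U(x):=\min\{1,(D/r)\dist(x,X\setminus U)\},
\]
with $\phi_U=1$ if $U=X$. Partition $X$ into Borel sets $X_U\subset U$ such that $\phi_U=1$ on $X_U$. Let the $\theta_U$ be independent and uniform in $[0,1]^{3n}$, and put $h:=\sum_U\phi_U\theta_U$. The members of one family are disjoint, so their contribution to $h$ is $(D/r)$-Lipschitz. Hence $\Lip h\leq P^2/r$.

Let $z(t):=4\dist(t,\ZZ)-1$, acting coordinatewise. Split $h=(h^1,h^2,h^3)$ into three maps to $\RR^n$, and define
\[
g:=\delta\bigl(z(h^1)+z(h^2)+z(h^3)\bigr),\qquad F:=\Psi\circ(f_k+g).
\]
For every outcome, $\norm g\leq3\delta$ and $\Lip g\leq12\delta P^2/r=12L/P^3$. Since $F-b_k=(f_k-b_k)+g+\psi\circ(f_k+g)$, we have
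\begin{equation}\label{eq:F}
\norm{F-f_k}\leq C\delta,\qquad\Lip(F-b_k)\leq\frac LP+\frac{14L}{P^3}\leq\Bigl(1+\frac1P\Bigr)\frac LP .
\end{equation}
In particular, (iii) applies to $F$.

\emph{Step 3: equidistribution.} Fix a $(k+1)$-cell $R$, and write
\[
\frac{F_*\mu(R)}{\lambda(R)}=\sum_{a=1}^DS_a,\qquad S_a:=\sum_{U\in\mathcal U_a}\frac{F_*(\mu|_{X_U})(R)}{\lambda(R)}.
\]
Fix $a$, and condition on the variables of all families other than $\mathcal U_a$. If $U\in\mathcal U_a$ and $x\in X_U$, then $h(x)$ is now $\theta_U$ plus a constant. Thus the terms of $S_a$ are conditionally independent. Moreover, $h(x)$ is conditionally uniform modulo $\ZZ^{3n}$, so $g(x)$ has conditional density $\kappa$. The conditional mean of $S_a$ is therefore a deterministic number $M_a\geq0$, and
\[
\sum_aM_a=\frac{\Psi_*(\nu*\kappa)(R)}{\lambda(R)}=1
\]
by \eqref{eq:Psi}. By (iii), each term of $S_a$ lies in $[0,P^{-32}]$. Apply \eqref{eq:chernoff} with $t=P^{-15}\leq\eta/D$ and sum over $a$. The event
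\[
\mathcal B_R:=\bigl\{\abs{F_*\mu(R)-\lambda(R)}>\eta\lambda(R)\bigr\}
\]
has probability at most $2P\exp(-P^2/3)$.

By \eqref{eq:F}, the event $\mathcal B_R$ depends only on those $\theta_U$ for which $f_k(U)$ comes within $C\delta$ of $R$ in $\TT$. If $\mathcal B_R$ and $\mathcal B_{R'}$ share a variable, then $\dist(R,R')\leq2Lr+2C\delta\leq3P^{19}\omega$. For a given $R$, this allows at most $(12P^{19}+3)^n\leq P^{20P}$ cells $R'$. Since $2eP^{20P+1}\exp(-P^2/3)\leq1$, the local lemma provides an outcome in which no $\mathcal B_R$ occurs. Fix it.

\emph{Step 4: the next map.} Put $f_{k+1}:=F+b_{k+1}-b_k$. Then (a) follows from \eqref{eq:F}. Spreading the mass that $F_*\mu$ gives to each $(k+1)$-cell uniformly over that cell moves it by at most $\omega_{k+1}$ and produces a density in $[1-\eta,1+\eta]$. Together with (i), this gives (c). For (b), let $x$ have law $\mu$, and let $\zeta$ be independent with density $\kappa$. Then $\Psi(f_k(x)+\zeta)$ has law $\lambda$, and its distance from $f_{k+1}(x)$ is at most $2\cdot6\delta+\omega_{k+1}\leq26\delta_{k+1}$. This completes the induction.

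Since $\norm{f_{k+1}-f_k}\leq C\delta_k$, the maps $f_k$ converge uniformly to a map $f$, and $\norm{f-f_k}\leq C\delta_k\leq\frac12P^{15}\omega_k$. Property (b) gives $f_*\mu=\lambda$, and properties (i) and (a) give \eqref{eq:modulus}.
\end{proof}

\section{Creased sheets and the constant 2}\label{sec:sharp}

Put $\eps:=\sqrt{d/m}\,\log n$. Our goal is to prove that $H(m,n)\leq2+C\eps$. By Proposition~\ref{prop:100}, we may assume that $\eps$ is smaller than any convenient absolute constant. Then $m$ is large and $d/m$ is small. We will use the relations
\begin{equation}\label{eq:eps}
d\log n\leq\eps m,\qquad \frac{\eps m}{d}=\frac{\log^2n}{\eps}.
\end{equation}

\subsection{Packing the sheets}

Define
\[
q:=\bigl\lceil\sqrt{m/d}\,\bigr\rceil,\qquad B:=\lceil\log_2q\rceil,\qquad N:=p-Bq+B.
\]
Since $Bq\leq C\eps m/d$, we have $p\geq Bq$ and
\begin{equation}\label{eq:N}
N\geq\frac m{2d},\qquad n-Nd\leq C\eps m.
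\end{equation}
Let $\Lambda:=(2^{-N}\ZZ\cap[0,1))^d$ and $X:=[0,1]^m\times\Lambda\subset[0,1]^n$. We call the sets $[0,1]^m\times\{y\}$, $y\in\Lambda$, the \emph{sheets}.

\begin{lemma}\label{lem:pack}
There are a set $A\subset[0,2+1/q]^m$ and a surjection $\Pi\colon A\to X$ that is $1$-Lipschitz as a map into $\RR^n$, such that the preimages of different sheets are at distance at least $1/q$.
\end{lemma}

\begin{proof}
We use two ways of storing one bit.

A \emph{long switch} uses $q$ coordinates. Let $A_0:=[0,1]^q$. For $1\leq i\leq q$, let $A_i$ be the box in which coordinate $i$ ranges over $[2,2+1/q]$ and the other coordinates range over $[0,1]$. Map $A_0$ identically onto $[0,1]^q$ and label it 0. Map $A_i$ isometrically onto $[\frac{i-1}q,\frac iq]\times[0,1]^{q-1}$ and label it 1. The $q+1$ boxes are at mutual distance at least 1, so the resulting map to $[0,1]^q$ is 1-Lipschitz. The points of either label cover $[0,1]^q$.

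A \emph{short switch} uses one coordinate. Map $[0,1]$ by $t\mapsto t$ and label it 0. Map $[1+1/q,2+1/q]$ by $t\mapsto2+1/q-t$ and label it 1. This map to $[0,1]$ is again 1-Lipschitz, each label covers $[0,1]$, and the two labels are $1/q$ apart.

Assign $p$ of the $m$ coordinates to each of the $d$ coordinates of $\Lambda$, and arrange these into $B$ long switches and $p-Bq$ short ones. On the $m-dp$ coordinates left over, use the identity of $[0,1]$. Let $A$ be the product of all the domains. The product of the maps gives the first $m$ coordinates of $\Pi$. In each of the $d$ groups, the $N$ labels are the binary digits of the corresponding coordinate in $\Lambda$, with the long switches supplying the $B$ leading digits.

The map $\Pi$ is onto, and points with different labels are at least $1/q$ apart. If two points differ in the label of a long switch, they are at least 1 apart. If they do not, their $\Lambda$-coordinates differ by at most $2^{-B}\leq1/q$. So $\Pi$ is 1-Lipschitz.
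\end{proof}

\subsection{Creasing the sheets}

Put $P:=4m$.

\begin{prop}\label{prop:sheets}
There is a map $f\colon X\to\RR^n$ such that $\norm{f(x)-x}\leq P^{-5}$ for all $x$, the restriction of $f$ to each sheet has $\Hold_\alpha\leq1+C\eps$, and $f(X)\supset[1/P,1-1/P]^n$.
\end{prop}

\begin{proof}
For this proof, keep the $\ell_\infty$ metric on each sheet and declare points of different sheets to be at distance 2. Then $X$ is $(2m+2)$-colorable. Let $\mu$ be $2^{-Nd}$ times Lebesgue measure on each sheet. We apply Proposition~\ref{prop:perturb} with
\[
\omega_0:=P^{-20},\qquad L_k:=e^{K\eps}2^{kd/m},
\]
where the absolute constant $K\geq1$ is chosen below and $\eps$ is small in terms of $K$. Note that $2^{d/m}\geq1+1/P$. Put
\[
Q:=\lceil\eps m/d\rceil,\qquad W:=\lceil22\log_2P\rceil,\qquad \ell_k:=\omega_k/(2L_k).
\]
By \eqref{eq:eps}, we have $W\leq Q\leq m$ and $2^{Qd/m}\leq e^{2\eps}$. In particular, $L_Q\leq2$.

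\emph{The maps $b_k$.} We take
\[
b_k(u,y):=(\beta_{k,1}(u_1),\dots,\beta_{k,m}(u_m),y),
\]
where the functions $\beta_{k,j}$ are piecewise affine and $\beta_{0,j}(t)=t$. For $k\geq1$, we keep $\beta_{k,j}=\beta_{k-1,j}$ unless $k\equiv j\pmod Q$. In that case we \emph{crease} coordinate $j$, as follows. Divide each maximal interval on which $\beta_{k-1,j}$ is affine into subintervals with lengths in $[\ell_k,2\ell_k]$. On each subinterval, replace $\beta_{k-1,j}$ by a function that has the same values at the endpoints and consists of two affine pieces, of slopes $L_k$ and $-L_k$. This changes the function by at most $2L_k\ell_k=\omega_k$.

The old slope is at most $L_k/(1+1/P)$ in absolute value, so both new pieces have length at least $\ell_k/(4P)$. Consequently, for $k'\geq k+W$,
\begin{equation}\label{eq:pieces}
\text{pieces made at time $k$ have length at least }\ \tfrac14P^{21}\ell_{k'}>2P^{19}\ell_{k'}=r_{k'}.
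\end{equation}
Since $Q\geq W$, the pieces are long enough to be subdivided at the next creasing. So the construction is well defined, and (i) holds. Condition (ii) holds because $2^{-N}\leq\omega_0$, by \eqref{eq:eps} and \eqref{eq:N}.

\emph{Condition (iii).} Let $k$, $U$, $R$, and $F$ be as in (iii). Then $U$ lies in a cube of side $r_k$ in a single sheet. Call coordinate $j$ \emph{fresh} if it was creased at a time in $(k-W,k]$. By \eqref{eq:eps}, the number $J$ of fresh coordinates satisfies
\begin{equation}\label{eq:fresh}
J\leq 2Wm/Q\leq C\eps m/\log n.
\end{equation}
Each coordinate $j$ that is not fresh is of one of two kinds.
\begin{itemize}
\item It has been creased, last at a time in $(k-Q,k-W]$. The slopes of $\beta_{k,j}$ then have absolute value $\sigma_j\geq e^{-2\eps}L_k$. By \eqref{eq:pieces}, the $j$-th side of the cube splits into $c_j\leq2$ intervals on which $\beta_{k,j}$ is affine.
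\item It has never been creased. Then $k<Q$ and $L_k\leq2$, and we put $\sigma_j=c_j=1$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:slopes}
\sigma_j\geq L_k/2,\qquad c_j/\sigma_j\leq 2e^{2\eps}/L_k.
\end{equation}

Fix the values of the fresh coordinates, and choose one of the $c_j$ intervals in each other coordinate. Suppose that $x,x'\in U$ lie in the resulting box and that $F$ sends both into $R$ modulo $\ZZ^n$. Since $\norm{F(x)-F(x')}\leq2L_kr_k\leq2/P$, their images lie in the same lift of $R$. Hence
\[
\norm{b_k(x)-b_k(x')}\leq\frac{\omega_k}2+\frac{2L_k}P\norm{x-x'}\leq\frac{\omega_k}2+\frac4P\norm{b_k(x)-b_k(x')},
\]
by \eqref{eq:slopes}. So the $j$-th coordinates of such points range over an interval of length at most $(1-1/m)^{-1}\omega_k/(2\sigma_j)$. Now sum over the boxes, and integrate each fresh coordinate over an interval of length $r_k=P^{19}\omega_k/L_k$. Using \eqref{eq:slopes} and $(1-1/m)^{-m}\leq4$, we get
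\[
F_*(\mu|_U)(R)\leq 4\cdot2^{-Nd}e^{2\eps m}P^{19J}(\omega_k/L_k)^m .
\]
We have $\lambda(R)=2^{-n}\omega_k^{m+d}$ and $L_k^m\omega_k^d=e^{K\eps m}P^{-20d}$. Therefore, by \eqref{eq:eps}, \eqref{eq:N}, and \eqref{eq:fresh},
\[
\frac{F_*(\mu|_U)(R)}{\lambda(R)}\leq4\cdot2^{n-Nd}e^{2\eps m}P^{19J+20d}e^{-K\eps m}\leq e^{(C-K)\eps m},
\]
where $C$ does not depend on $K$. Since $\eps m\geq\log n$, a large enough $K$ makes the right side at most $P^{-32}$. This proves (iii).

\emph{The map $f$.} Proposition~\ref{prop:perturb} gives $f$ with $f_*\mu=\lambda$ and $\norm{f(x)-x}\leq P^{-5}$. The image of $f$ in $\TT$ is compact and has full measure, so it is all of $\TT$. Since $f(X)\subset[-P^{-5},1+P^{-5}]^n$, a point of $[1/P,1-1/P]^n$ that is covered modulo $\ZZ^n$ belongs to $f(X)$ itself.

Finally, let $x$ and $x'$ lie in one sheet, at distance $r\in(0,1]$. Choose $k\geq0$ with $2^{-k}\leq r^\alpha<2^{1-k}$. Since $\alpha d/m=1-\alpha$, we have $L_kr\leq e^{K\eps}2^{d/m}r^\alpha$. Then \eqref{eq:modulus} gives
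\[
\norm{f(x)-f(x')}\leq\bigl((1+1/P)e^{K\eps}2^{d/m}+P^{-5}\bigr)r^\alpha\leq(1+C\eps)r^\alpha.\qedhere
\]
\end{proof}

\subsection{Assembling the surface}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $G:=f\circ\Pi\colon A\to\RR^n$, and let $a,a'\in A$. If $\Pi(a)$ and $\Pi(a')$ lie in the same sheet, then $\norm{G(a)-G(a')}\leq(1+C\eps)\norm{a-a'}^\alpha$. Otherwise $1/q\leq\norm{a-a'}\leq3$, and
\begin{align*}
\norm{G(a)-G(a')}&\leq\norm{a-a'}+2P^{-5}\\
&\leq(1+2qP^{-5})\,3^{d/n}\norm{a-a'}^\alpha\leq(1+C\eps)\norm{a-a'}^\alpha .
\end{align*}
The set $A$ lies in a cube of side $2+1/q$, and $G(A)$ contains a cube of side $1-2/P$. Rescaling both cubes gives
\[
H(m,n)\leq\frac{(2+1/q)^\alpha(1+C\eps)}{1-2/P}\leq2+C\eps .
\]
Together with Proposition~\ref{prop:100}, this is the upper bound in \eqref{eq:main}.
\end{proof}

\section{Metric domains and lower bounds}\label{sec:further}

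\subsection{Sets of positive Hausdorff measure}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
An $(s/n)$-H\"older image of an $\mathcal H^s$-null set is $\mathcal H^n$-null, so the condition is necessary. If $\mathcal H^s(X)>0$, then Frostman's lemma for compact metric spaces \cite[Theorem 8.17]{Mat} provides a measure $\mu$ as in the statement. It remains to prove the last assertion.

The space $X$ is $D$-colorable for some $D$. Put $\gamma:=n/s-1>0$, and fix $P\geq\max\{P_0,n,D\}$ with $1+1/P\leq2^\gamma$. We apply Proposition~\ref{prop:perturb} with $b_k=0$, $\omega_0=1$, and $L_k=2^{k\gamma}L_0$. Conditions (i) and (ii) are trivial. If $\diam U\leq r_k$, then
\[
\mu(U)\leq K(P^{19}/L_0)^s2^{-kn}\leq P^{-32}2^{-(k+1)n},
\]
provided that $L_0$ is large. So (iii) holds.

The resulting map $f$ is bounded. For $0<\abs{x-y}\leq1$, choose $k$ with $2^{-k}\leq\abs{x-y}^{s/n}<2^{1-k}$. Then \eqref{eq:modulus} gives $\norm{f(x)-f(y)}\leq(2^{1+\gamma}L_0+P^{15})\abs{x-y}^{s/n}$. Hence $f$ is $(s/n)$-H\"older. Compose each coordinate with $t\mapsto2\dist(t,\ZZ)$. The new map pushes $\mu$ forward to Lebesgue measure on $[0,1]^n$. Its image is compact and has full measure, so it is onto.
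\end{proof}

For example, the Sierpi\'nski carpet maps onto the square with the critical exponent $\frac12\log_38$, and a closed ball in the first Heisenberg group maps onto $[0,1]^5$ with the critical exponent $4/5$. The proof used doubling only through colorability. Some such hypothesis is needed.

\begin{prop}\label{prop:example}
For all $0<s<n$, there is a compact metric space $X$ with $\mathcal H^s(X)>0$ such that every $(s/n)$-H\"older image of $X$ in $\RR^n$ has measure zero.
\end{prop}

\begin{proof}
Choose positive integers $N_k\to\infty$ with $e^{-N_k/8}\leq N_k^{-s}$. Put $\rho_1:=1$ and $\rho_{k+1}:=2^{-N_k/s}\rho_k\leq\rho_k/N_k$. Let $X:=\prod_{k\geq1}\{0,1\}^{N_k}$, with the uniform product measure $\mu$ and the metric $\sup_k\rho_k\,h(x_k,y_k)$, where $h$ is the proportion of differing entries. A \emph{$k$-cylinder} is obtained by fixing $x_1,\dots,x_{k-1}$. It has diameter $\rho_k$ and measure $\rho_k^s$.

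An open ball of radius $r=t\rho_k\in(\rho_{k+1},\rho_k]$ lies in a $k$-cylinder. If $t>1/4$, its measure is at most $(4r)^s$. If $1/N_k<t\leq1/4$, Hoeffding's inequality bounds its measure by $e^{-N_k/8}\rho_k^s\leq r^s$. If $t\leq1/N_k$, it lies in a $(k+1)$-cylinder and has measure at most $r^s$. By the mass distribution principle, $\mathcal H^s(X)>0$.

Let $f\colon X\to\RR^n$ have $\Hold_\alpha(f)=H<\infty$, where $\alpha=s/n$, and fix $\eps>0$. In a $k$-cylinder, consider the $2^{N_k}$ points with $x_l=0$ for all $l>k$. By concentration of measure \cite{AS}, the $\eps$-neighborhood of any set containing half of $\{0,1\}^{N_k}$ omits a proportion that tends to 0 uniformly as $k\to\infty$. Apply this to the sets on which a coordinate of $f$ is at most, or at least, its median. All but a proportion $\theta_k\to0$ of our points are mapped within $H(\eps\rho_k)^\alpha$ of a single point of $\RR^n$. Each of our points represents a $(k+1)$-cylinder, whose image has diameter at most $H\rho_{k+1}^\alpha$. Summing over the $\rho_k^{-s}$ cylinders gives
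\[
\operatorname{vol}f(X)\leq(2H)^n\Bigl(\bigl(\eps^\alpha+(\rho_{k+1}/\rho_k)^\alpha\bigr)^n+\theta_k\Bigr).
\]
Let $k\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Lower bounds}

The vertex count in \cite[Lemma 4.3]{BP} works in every codimension. It completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lower}
For $1\leq m<n$, we have $H(m,n)\geq(\lceil2^{n/m}\rceil-1)^{m/n}\geq2^{m/n}$.
\end{lemma}

\begin{proof}
Let $k:=\lceil2^{n/m}\rceil-1$, so that $k\geq2$ and $k^m<2^n$. Divide $[0,1]^m$ into $k^m$ cubes of side $1/k$. If $f$ maps $[0,1]^m$ onto $[0,1]^n$, then the image of one of these cubes contains two vertices of $[0,1]^n$. Hence $1\leq\Hold_{m/n}(f)\,k^{-m/n}$.
\end{proof}

Theorem~\ref{thm:main} shows that $H(m,n)\to2$ whenever $n>m$ and $n-m=o(m/\log^2m)$. It does not determine $H(m,n)$ for any single pair of dimensions, and when $n-m$ is comparable to $m$ or larger it gives only the bound 100. The lower bound in Lemma~\ref{lem:lower} is always less than 2. We leave the following open.

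\begin{question}
Is $H(m,m+1)=2^{m/(m+1)}$ for all large $m$? Does $\max_{m<n}H(m,n)$ tend to $2$ as $n\to\infty$?
\end{question}

\end{document}
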